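\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}

\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\RSK}{RSK}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\im}{im}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\sk}{\mathsf k}
\newcommand{\bv}{\mathbf v}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fri}{\mathfrak i}
\newcommand{\CC}{\mathcal C}
\newcommand{\CP}{\mathcal P}
\newcommand{\CH}{\mathcal H}
\newcommand{\CR}{\mathcal R}
\newcommand{\CM}{\mathcal M}
\newcommand{\CN}{\mathcal N}
\newcommand{\CW}{\mathcal W}
\newcommand{\CZ}{\mathcal Z}
\newcommand{\um}{\underline m}

\begin{document}
\title{Affine mirabolic Robinson-Schensted-Knuth correspondence}
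\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Travkin's mirabolic RSK correspondence computes the general conormal vector to a $\GL(V)$-orbit in $\Fl(V)\times\Fl(V)\times V$. We extend it to affine flags. An explicit algorithm puts the orbits in bijection with arbitrary pairs of affine Grassmannian permutations, and we prove that it computes the general conormal vector. We then determine the left, right and bimodule Kazhdan-Lusztig cells of the affine mirabolic bimodule. The bimodule cells coincide with the microlocal cells. They are numbered by all pairs of partitions of $\dim V$ and ordered by dominance, and each cell bimodule is the tensor product of two canonical left cell modules.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
The group $\GL_N$ has finitely many orbits on triples formed by two complete flags and a vector. A general conormal vector to an orbit determines two standard tableaux $T_1,T_2$ and a partition $\theta$. Travkin~\cite[Theorem~2]{T} computed them by a bijective insertion algorithm, the mirabolic RSK correspondence. The orbits also number the Kazhdan-Lusztig (KL) basis of a bimodule over the Hecke algebra. He conjectured that the algorithm describes the cells of this bimodule and the associated asymptotic bimodules~\cite[Conjectures~1 and~3]{T}. The correspondence was extended to partial flags by Rosso~\cite{R}, related to the exotic correspondence by Henderson and Trapa~\cite{HT}, and recently described through up and down operators by S.~Nguyen~\cite{N}. All these works concern finite flag varieties.

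\subsection{}
For two affine flags without a vector, the cells were found by Shi and Lusztig~\cite{Sh1,L1}. Shi's algorithm was completed to a bijection in~\cite{CPY}. Lusztig~\cite{L5} proposed to partition an affine Weyl group according to the type of a general conormal vector; see~\cite{FKV,BYY} for results on this partition.

For two affine flags and a vector, Finkelberg, Ginzburg and Travkin~\cite{FGT} classified the orbits and constructed the affine mirabolic bimodule with its KL basis. To our knowledge, neither an RSK correspondence nor a description of the cells was known in this setting. We give both.

\subsection{}
We encode an orbit by $N$ points of $\BZ^2$. The algorithm of~\ref{algorithm} turns them into two decreasing sequences of integers $p,q$, each containing every residue modulo $N$ once. Such a sequence is the same thing as an affine Grassmannian permutation, and it has a shape $\nu(p)$, which is a partition of $N$. The algorithm is a bijection onto \emph{all} pairs $(p,q)$, with no condition relating the two shapes (Theorem~\ref{bij}).

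A conormal vector is a pair of topologically nilpotent operators $u_1,u_2$. For a general one, $p$ and $q$ record the positions of $v,u_1v,u_1^2v,\dots$ relative to the two flags. The partitions $\nu(p),\nu(q)$ are the degrees of the irreducible factors of the two characteristic polynomials (Theorem~\ref{conormal}). The finite orbits are among the affine ones, and for them Travkin's triple $(T_1,T_2,\theta)$ is read off from $(p,q)$ (Proposition~\ref{finite}).

Theorem~\ref{cells} describes the KL cells. The left cells are the fibers of $(\nu(p),q)$, the right cells are the fibers of $(p,\nu(q))$, and the bimodule cells are the fibers of $(\nu(p),\nu(q))$. Thus the affine analogue of Travkin's cell conjecture holds, and the third partition $\theta$ is no longer a cell invariant. We also find the order on bimodule cells, the cell bimodules with their bases, and the asymptotic bimodules (Corollary~\ref{asymp}). The finite cell conjecture follows by restriction (Corollary~\ref{fincells}). We do not determine the order on one-sided cells.

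\subsection{}
The results on cells come from Theorem~\ref{structure}. It embeds the bimodule into a completed tensor square of the antispherical module, so that the leading term of each KL basis element is the tensor product of the KL basis elements numbered by $p$ and $q$. The embedding is the unfolding of the Rankin-Selberg integral~\cite{JPSS}. We compute it one row at a time, as in the theory of derivatives~\cite{BZ}, and our algorithm is its limit as the size of the residue field tends to infinity.

A step of the algorithm uses a shadow line of Viennot~\cite{V}; other periodic versions of his construction appear in~\cite{CPY,IMS}. The exchange of a vector and a covector in Proposition~\ref{open} is an instance of Pyasetskii's duality~\cite{P}. Our treatment of the bar involution is modeled on Lusztig's canonical bases of tensor products~\cite[27.3]{L4}.

\section{$\GL(V)$-orbits on two affine flags and a vector}

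\subsection{Norms}
Fix $N\ge1$ and a field $\sk$. Put $K=\sk((t))$ and $O=\sk[[t]]$. Let $V$ be a $K$-vector space of dimension $n\le N$. A \emph{norm} on $V$ is a function $\rho\colon V\to\BZ\cup\{-\infty\}$ of the form
$$\rho\Bigl(\sum a_jf_j\Bigr)=\max_j\,(x_j-N\val a_j),$$
where $f_1,\dots,f_n$ is a basis and the integers $x_j$ are distinct modulo $N$. Such a basis is called \emph{adapted}. Any basis whose norms are distinct modulo $N$ is adapted. For $n=N$ the chains of lattices $\{\rho\le i\}$ identify norms with complete affine flags. Smaller $n$ will be needed for induction.

Two norms have a common adapted basis (Bruhat decomposition). A norm has an adapted basis compatible with any given flag of $K$-subspaces (Iwasawa decomposition).

Let $\fri(\rho)\subset\End V$ be the ring of operators that do not increase $\rho$, and let $I(\rho)$ be its group of units. Let $\fn(\rho)$ be the ideal of operators that strictly decrease $\rho$ on nonzero vectors. For a lattice $S\subset V$ put $S^\perp=\{\varphi\in V^*:\varphi(S)\subset tO\}$, and use the same notation for $O$-submodules of $V^*$.

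\subsection{Configurations}\label{config}
Put $\omega=(N,N)$. For $z,z'\in\BZ^2$ write $z<z'$ if both coordinates of $z$ are smaller than those of $z'$. A \emph{configuration} is a set $b$ of $n$ points of $\BZ^2$ such that
\begin{itemize}
\item the first coordinates are distinct modulo $N$, and so are the second;
\item there are no $z,z'\in b$ with $z+\omega<z'$.
\end{itemize}
Let $\CC_n$ be the set of configurations. The second condition says that $b-\BZ_{\ge0}\omega$ is an order ideal in $\tilde b:=b+\BZ\omega$. As in~\cite{T}, we call the points of this ideal \emph{blue} and the other points of $\tilde b$ \emph{red}. Thus $\CC_N$ is the set $RB^{\rm aff}$ of~\cite{FGT}.

Let $f_j$ be a basis adapted to $\rho_1$ and $\rho_2$. To each vector $f=t^kf_j$ attach the point $(\rho_1(f),\rho_2(f))$. The resulting periodic set is the \emph{relative position} of the two norms. The ring $A=\fri(\rho_1)\cap\fri(\rho_2)$ is spanned by the matrix units that send one of these vectors to another with a smaller or equal point. Hence the $A$-stable lattices correspond to the configurations $b$ for which $\tilde b$ is the relative position. The lattice $S_b$ is the $O$-span of the vectors attached to $b$. As an $A$-module it is generated by the sum of the vectors attached to the maximal points of $b$. Similarly, $S_b^\perp$ is a cyclic right $A$-module. We put
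$$\inv(b)=\dim_\sk\fri(\rho_1)/A.$$
For $n=N$ this is the length of the affine permutation with graph $\tilde b$.

Any two generators $m$ and $am$ of a cyclic $A$-module differ by a unit of $A$. Indeed, $Aa+\operatorname{Ann}(m)=A$ and $A/\operatorname{rad}A=\sk^n$, so $a+\operatorname{Ann}(m)$ contains a unit. The same holds for right modules.

For $v\ne0$ we say that $(\rho_1,\rho_2,v)$ has \emph{type} $b$ if the relative position is $\tilde b$ and $Av=S_b$. By the last paragraph, the type classifies the $\GL(V)$-orbits of such triples; cf.~\cite[Proposition~1]{FGT}.

\subsection{The description of the correspondence}\label{algorithm}
Let $(x_1,y_1),\dots,(x_r,y_r)$ be the maximal points of $b$, with $x_1<\dots<x_r$ and $y_1>\dots>y_r$. Put $\tp(b)=(x_r,y_1)$. Call the points $o_j=(x_j,y_{j+1})$, $1\le j<r$, the \emph{corners}. Let $b'$ be obtained from $b$ by removing the $r$ maximal points and adding the $r-1$ points $o_j-\omega$.

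\begin{lem}\label{step}
The map $b\mapsto(\tp(b),b')$ is a bijection from $\CC_n$ onto the set of pairs $((p_1,q_1),c)$ with the following properties: $c\in\CC_{n-1}$; all points of $c$ are $<(p_1,q_1)$; and $p_1$ (resp.\ $q_1$) is not congruent modulo $N$ to a first (resp.\ second) coordinate of $c$. The points $o_j-\omega$ are the minimal elements of $\{z\in b':z+\omega<\tp(b)\}$.
\end{lem}

\begin{proof}
Fix an antichain $\{(x_j,y_j)\}$ and a set $D$ of further points, such that together they satisfy the congruence conditions. Let $\Sigma$ be the set of points that are $<(x_j,y_j)$ for some $j$. A point of $D+\BZ\omega$ lies in $\Sigma$ iff it is $<(x_r,y_1)$ and is greater than no corner. The condition
\begin{equation}\label{stair}
D\subset\Sigma,\qquad (D+\omega)\cap\Sigma=\varnothing
\end{equation}
says exactly that $D\cup\{(x_j,y_j)\}$ is a configuration with maximal points $(x_j,y_j)$.

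Put $c=D\cup\{o_j-\omega\}$. If~\eqref{stair} holds, then $c\subset\Sigma$ and $(c+\omega)\cap\Sigma=\varnothing$. So $c$ is a configuration lying below $(x_r,y_1)$. Moreover, if $z\in D$ and $z+\omega<(x_r,y_1)$, then $z+\omega$ is greater than a corner. This gives the last assertion of the lemma.

Conversely, suppose $c$ has these properties, and let $z\in D$. Then $z$ is greater than no corner, because $c$ is a configuration, so $z\in\Sigma$. The point $z+\omega$ either is not $<(x_r,y_1)$ or is greater than a corner. So~\eqref{stair} holds.

Finally, a point together with an antichain below it is the top and the set of corners of a unique antichain. So the last assertion of the lemma defines the inverse map.
\end{proof}

Let $\CP_n$ be the set of integer sequences $p_1>\dots>p_n$ whose terms are distinct modulo $N$. Define $\RSK(b)=(p,q)=(p(b),q(b))$ by
$$(p_1,q_1)=\tp(b),\quad(p_2,q_2)=\tp(b'),\quad(p_3,q_3)=\tp(b''),\quad\dots$$
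A configuration lies below $(p_1,q_1)$ iff its top does. So Lemma~\ref{step} and induction give the following.

\begin{thm}\label{bij}
The map $\RSK\colon\CC_n\to\CP_n\times\CP_n$ is a bijection.\qed
\end{thm}

A \emph{window} is a set of $N$ consecutive integers. For $p\in\CP_N$ let $d_i$ be the largest number of terms of $p$ that can be covered by $i$ windows. The \emph{shape} $\nu(p)$ has parts $\nu_i=d_i-d_{i-1}$. Order the terms of $p$ by $p_j\succ p_k$ if $p_j-p_k>N$. The antichains of this poset are the sets of terms lying in one window. By Greene's theorem~\cite{G}, $\nu(p)$ is a partition, and its transpose is obtained in the same way from unions of chains.

\subsection{An example}\label{example}
Let $(w,\beta)$ be a colored permutation in the sense of~\cite{T}. That is, $w\in\mathfrak S_N$, and $\{(i,w(i)):i\in\beta\}$ is an order ideal in the graph of $w$. It defines the configuration
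\begin{equation}\label{embed}
b(w,\beta)=\{(i,w(i)):i\in\beta\}\cup\{(i,w(i))-\omega:i\notin\beta\}.
\end{equation}
Take the example of~\cite[3.6]{T}: $N=10$, $w=7,2,5,1,6,9,4,8,10,3$ and $\beta=\{1,2,3,4,7\}$. The maximal points are $(1,7),(3,5),(7,4)$. The first step outputs $(7,7)$ and replaces them by $(-9,-5),(-7,-6)$. In the end we get
\begin{align*}
p&=(7,4,0,-2,-5,-7,-8,-11,-19,-24),&\nu(p)&=(5,3,2),\\
q&=(7,2,0,-1,-4,-5,-9,-12,-16,-27),&\nu(q)&=(5,3,1,1).
\end{align*}

\subsection{The quotient by the vector}\label{quotient}
Let $V=Ke\oplus V'$, and let $\rho'_1,\rho'_2$ be norms on $V'$ with ring $A'$. Let $p_1,q_1$ be integers that are not values of $\rho_1',\rho_2'$ respectively. For $\varphi\in V'^*$ define norms on $V$ by
\begin{equation}\label{ext}
\begin{aligned}
\rho_1(ae+\xi)&=\max\bigl(p_1-N\val a,\ \rho'_1(\xi)\bigr),\\
\rho_2(ae+\xi)&=\max\bigl(q_1-N\val(a-\varphi(\xi)),\ \rho'_2(\xi)\bigr).
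\end{aligned}
\end{equation}
Put $E_1=\{\rho_1'<p_1\}$, $E_2=\{\rho'_2<q_1\}$ and $F=\{\rho_1\le p_1\}$.

\begin{lem}\label{linear}
Let $b$ be the type of $(\rho_1,\rho_2,e)$.

a) We have $\tp(b)=(p_1,q_1)$. The relative position of $\rho'_1,\rho'_2$ is $\widetilde{b'}$, and
$$S_{b'}=E_1\cap E_2\cap(\varphi A')^\perp.$$

b) $\inv(b)-\dim F/S_b=\inv(b')+\dim E_2/S_{b'}$.
\end{lem}

\begin{proof}
a) The intersection is an $A'$-stable lattice $S_c$, and $c$ lies below $(p_1,q_1)$. Let $b_0$ correspond to $((p_1,q_1),c)$ under Lemma~\ref{step}, with maximal points $(x_j,y_j)$ and corners $o_j$. We must show that $b=b_0$.

The isomorphism class of the triple does not change if we add to $\varphi$ an element of $E_1^\perp+E_2^\perp$, or multiply $\varphi$ by a unit of $A'$. Also, $\varphi$ generates the $A'$-module $S_c^\perp/(E_1^\perp+E_2^\perp)$. So we may replace $\varphi$ by any other covector that gives the same lattice $S_c$.

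Choose a common adapted basis of $V'$ consisting of vectors $g_1,\dots,g_{r-1}$ attached to the corners, and of vectors attached to the nonmaximal points of $b_0$. Take $\varphi=\sum g_j^*$. Then $E_1\cap E_2\cap(\varphi A')^\perp$ corresponds to the points of $\tilde c$ that are $<(p_1,q_1)$ and are not $\ge o_j$ for any $j$. By Lemma~\ref{step} these are the blue points, so this $\varphi$ gives $S_c$.

Put $g_0=0$, $g_r=-e$ and $h_j=g_{j-1}-g_j$. We have $\rho_1(g_j)=x_j$ for $j\ge1$, and $\rho_2(g_j+e)=y_{j+1}$ for $j<r$. So $h_j$ has norms $(x_j,y_j)$. Together with the remaining basis vectors of $V'$, the $h_j$ form a common adapted basis of $V$ attached to $b_0$. Since $e=\sum h_j$, the type is $b_0$.

b) The map $g\mapsto ge$ sends $\fri(\rho_1)$ onto $F$ and $A$ onto $S_b$. So the left side is the codimension of one kernel in the other. An operator killing $e$ has the form $\xi\mapsto g'\xi+\lambda(\xi)e$ on $V'$. It lies in $\fri(\rho_1)$ iff $g'\in\fri(\rho_1')$ and $\lambda\in E_1^\perp$. It lies in $\fri(\rho_2)$ iff $g'\in\fri(\rho'_2)$ and $\lambda-\varphi g'\in E_2^\perp$. The codimension is therefore
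$$\inv(b')+\dim(\varphi A'+E_1^\perp+E_2^\perp)/E_2^\perp=\inv(b')+\dim E_2/S_{b'}.\qedhere$$
\end{proof}

\section{Conormal vectors and microlocal cells}

\subsection{}
In this section $\sk=\mathbb C$. The \emph{conormal space} at $(\rho_1,\rho_2,v)$ is
$$\CN=\{(u_1,u_2)\in\fn(\rho_1)\times\fn(\rho_2):\ u_2-u_1=v\otimes v^*\text{ for some }v^*\in V^*\}.$$
Up to the sign of $u_2$, this is the moment map equation of~\cite[3.2]{T}. The space $\CN$ is a free $O$-module of finite rank. We give any such module $L$ the inverse limit of the Zariski topologies of the spaces $L/t^mL$. It is then irreducible. \emph{General} means lying in a suitable nonempty open subset.

The annihilator of $\fri(\rho)$ under the constant term of the trace form is $\fn(\rho)$. It follows that
\begin{equation}\label{perp}
\xi\otimes\varphi\in\fn(\rho_1)+\fn(\rho_2)\iff\varphi(A\xi)\subset tO.
\end{equation}

For $u\in\fn(\rho)$ and $v\in V$ define the \emph{Krylov sequence} $\kappa(\rho,u,v)$ by
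$$\kappa_k=\min\{\rho(\xi):\ \xi\in u^{k-1}v+Kv+Kuv+\dots+Ku^{k-2}v\},\qquad1\le k\le n.$$
For $n=N$, we say that $u$ has \emph{type} $\nu$ if its characteristic polynomial is a product of distinct Eisenstein polynomials of degrees $\nu_1,\nu_2,\dots$.

\begin{thm}\label{conormal}
Let $(\rho_1,\rho_2,v)$ have type $b\in\CC_N$, and let $\RSK(b)=(p,q)$. For a general $(u_1,u_2)\in\CN$:

a) $\kappa(\rho_1,u_1,v)=p$ and $\kappa(\rho_2,u_2,v)=q$;

b) $u_1$ has type $\nu(p)$ and $u_2$ has type $\nu(q)$.
\end{thm}

We say that two orbits lie in the same \emph{two-sided microlocal cell} if their general conormal vectors have the same pair of types. By the theorem, these cells are the fibers of $(\nu(p),\nu(q))$.

\subsection{}
The following proposition transfers open conditions from $\CN$ to the pairs with a given Krylov sequence.

\begin{prop}\label{open}
Let $(\rho_1,\rho_2,v)$ have type $b\in\CC_n$. Put $p=p(b)$ and $L=\{\rho_1\le m\}$, where $m\ge p_1$. Let $\Theta\subset\fn(\rho_1)\times L$ be open and $I(\rho_1)$-stable. Then $\Theta$ contains $(u_1,v)$ for some $(u_1,u_2)\in\CN$ iff $\Theta$ contains a pair with Krylov sequence $p$.
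\end{prop}

\begin{proof}
The group $I(\rho_1)$ is transitive on vectors of norm $p_1$. This settles the case $n=1$.

Let $n>1$. By Lemma~\ref{linear} we may take the triple in the form~\eqref{ext}, with $v=e$ and with $\varphi$ a generator of $S^\perp$, where $S=S_{b'}$. An element $u_1\in\fn(\rho_1)$ has the form
$$u_1e=v'+\alpha e,\qquad u_1\xi=u_1'\xi+\lambda(\xi)e\quad(\xi\in V'),$$
with arbitrary $u_1'\in\fn(\rho_1')$, $v'\in E_1$, $\alpha\in tO$ and $\lambda\in E_1^\perp$. Let $\Theta'\subset\fn(\rho_1')\times E_1$ be the set of $(u_1',v')$ such that $(u_1,e)\in\Theta$ for some $\alpha,\lambda$. It is open and $I(\rho_1')$-stable. The Krylov sequence of $(u_1,e)$ is $p_1$ followed by that of $(u'_1,v')$. So $\Theta$ contains a pair with sequence $p$ iff $\Theta'$ contains a pair with sequence $p(b')$.

Write $u_2$ in the same way, using the graph of $\varphi$ in place of $V'$. The condition $\im(u_2-u_1)\subset Ke$ says that the two vectors $v'$ coincide and that $u_2'-u_1'=v'\otimes\varphi$. By~\eqref{perp} this forces $v'\in S$, and $S\subset E_1\cap E_2$. Consider
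$$Y=\{(u_1',u_2',v',\varphi')\in\fn(\rho'_1)\times\fn(\rho'_2)\times S\times S^\perp:\ u_2'-u_1'=v'\otimes\varphi'\}.$$
Let $Y_\Theta\subset Y$ be the preimage of $\Theta'$. We have shown that $\Theta$ contains a pair coming from $\CN$ iff $Y_\Theta$ meets the slice $\varphi'=\varphi$.

Fix a generator $v'_0$ of $S$. By~\eqref{perp}, the slice $v'=v_0'$ is the conormal space at a triple of type $b'$. By induction, it remains to show that a nonempty $Y_\Theta$ meets both slices.

Choose an $O$-linear section of the difference map $\fn(\rho_1')\oplus\fn(\rho_2')\to\fn(\rho_1')+\fn(\rho_2')$. By~\eqref{perp} it identifies $Y$ with $S\times S^\perp\times(\fn(\rho_1')\cap\fn(\rho_2'))$, so $Y$ is irreducible. Hence a nonempty $Y_\Theta$ meets the open set where $v'$ generates $S$ and $\varphi'$ generates $S^\perp$. The group $A'^\times$ preserves $Y_\Theta$ and is transitive on the generators of either module. So $Y_\Theta$ meets both slices.
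\end{proof}

\subsection{The proof of Theorem~\ref{conormal}}
By symmetry it suffices to treat $u_1$.

a) Extend $\rho_1$ to $\Lambda^kV$ by using the wedge products of an adapted basis and adding their norms. Then $\kappa_1+\dots+\kappa_k=\rho_1(v\wedge uv\wedge\dots\wedge u^{k-1}v)$. So each condition $\kappa_1+\dots+\kappa_k\ge m$ is open and $I(\rho_1)$-stable. By Proposition~\ref{open}, the maximum of this sum on $\CN$ is $p_1+\dots+p_k$. It is attained on an open set, and a) follows.

b) Let $(u,v)$ have Krylov sequence $p$. Vectors $g_k$ attaining the minima $\kappa_k$ form an adapted basis, and
\begin{equation}\label{hess}
g_1=v,\qquad ug_k=g_{k+1}+\sum_{j\le k}a_{jk}g_j,\qquad\val a_{jk}\ge\Bigl\lfloor\frac{p_j-p_k}N\Bigr\rfloor+1,
\end{equation}
where $g_{N+1}=0$. Conversely, every such matrix gives a pair with sequence $p$. Write $\det(X-u)=\sum\chi_mX^{N-m}$. Then $\chi_m$ is the sum of the products $\prod(-a_{jk})$ over all families of disjoint intervals $[j,k]\subset[1,N]$ of total size $m$.

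The terms $p_j,\dots,p_k$ can be covered by $\lfloor(p_j-p_k)/N\rfloor+1$ windows. Therefore
\begin{equation}\label{newton}
\val\chi_m\ge i\quad\text{whenever }m>d_{i-1}.
\end{equation}
The failure of~\eqref{newton} is an open stable condition. By Proposition~\ref{open}, \eqref{newton} holds on all of $\CN$.

Let $\pi_i$ be the coefficient of $t^i$ in $\chi_{d_i}$, for $i$ from $0$ to the number of parts of $\nu=\nu(p)$. For a maximal run of equal parts $\nu_{i_0+1}=\dots=\nu_{i_1}=r$ put
$$Q_r(T)=\sum_{i=i_0}^{i_1}\pi_iT^{i_1-i}.$$
Suppose that all $\pi_i$ are nonzero and all $Q_r$ have simple roots. By~\eqref{newton}, the Newton polygon is the broken line through the points $(d_i,i)$, and $Q_r$ is the residual polynomial of its side of slope $1/r$. By Hensel's lemma, the roots of $Q_r$ give distinct Eisenstein factors of degree $r$. So $u$ has type $\nu$.

These suppositions are open and stable. By Proposition~\ref{open} it suffices to satisfy them for one matrix~\eqref{hess}. Put $a_{jk}=-t\alpha_{jk}$ if $p_j-p_k<N$, and $a_{jk}=0$ otherwise, where the $\alpha_{jk}$ are variables. By the definition of $d_i$, each $\pi_i$ is a nonempty sum of squarefree monomials of degree $i$.

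Thus $Q_r$ has degree at most one in each $\alpha_{jk}$. So a repeated irreducible factor of $Q_r$ in $\mathbb C[\alpha,T]$ lies in $\mathbb C[T]$. It must divide the coefficient of every monomial in $\alpha$. A monomial of $\pi_{i_1}$ has coefficient $1$, so there is no such factor. Hence the discriminant of $Q_r$ is a nonzero polynomial in $\alpha$, and general values of $\alpha$ will do. (A similar simplicity statement for generic matrices with prescribed zeros appears in~\cite{HM}.)\qed

\subsection{Comparison with Travkin's correspondence}
Let $b=b(w,\beta)$ be as in~\eqref{embed}. For $d\ge0$ let $\mathbf x_d$ be the increasing word formed by those $i\in[1,N]$ for which $i-dN$ is a term of $p(b)$. Define $\mathbf y_d$ in the same way from $q(b)$. Let $P(\cdot)$ denote the insertion tableau of a word.

\begin{prop}\label{finite}
The mirabolic RSK correspondence of~\cite{T} sends $(w,\beta)$ to
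$$T_1=P(\mathbf x_0\mathbf x_1\mathbf x_2\cdots),\qquad T_2=P(\mathbf y_0\mathbf y_1\mathbf y_2\cdots),\qquad\theta=\operatorname{shape}P(\mathbf x_1\mathbf x_2\cdots).$$
\end{prop}

\begin{proof}
Take a basis $e_i$ with norms $(i,w(i))$. Put $L=\bigoplus Oe_i$ and $v=\sum_{i\in\beta}e_i+t\sum_{i\notin\beta}e_i$. In $L/tL$ we get two flags and a vector $\bar v$ lying in the finite orbit $(w,\beta)$.

Since $tL\subset S_b$, the covector of any element of $\CN$ satisfies $v^*(L)\subset O$. So reduction modulo $t$ maps $\CN$ to the finite conormal space. This map is onto, because $t\End L\subset\fn(\rho_1)$.

By definition, $T_1$ records the Jordan types of a general $\bar u_1$ on the subspaces of the first flag, and $\theta$ is its Jordan type modulo $\sk[\bar u_1]\bar v$. These data are determined by the maxima of two kinds of functions: the ranks of $\bar u_1^k$ on those subspaces, and $\dim(\im\bar u_1^k+\sk[\bar u_1]\bar v)$. By Proposition~\ref{open}, the maxima may be computed on the matrices~\eqref{hess}.

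Multiply each $g_k$ by the power of $t$ that brings its norm into $[1,N]$, and label the result by that norm. This gives a basis of $L/tL$ divided into blocks $\mathbf x_0,\mathbf x_1,\dots$. The diagonal blocks of $\bar u$ are single Jordan blocks. The entries from a letter to a smaller letter of an earlier block are arbitrary, and all other entries vanish. The space $\sk[\bar u]\bar v$ is spanned by the block $\mathbf x_0$.

Now take a general operator that sends each letter of $\mathbf x_0\mathbf x_1\cdots$ into the span of the smaller letters to its left. It is conjugate to one of these $\bar u$ by a block diagonal triangular matrix. By Steinberg's theorem~\cite{St}, for any word with distinct letters such a general operator has Jordan type equal to the shape of the insertion tableau. Apply this to the subwords of letters $\le i$ to get $T_1$, and to $\mathbf x_1\mathbf x_2\cdots$ to get $\theta$. The case of $T_2$ is symmetric.
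\end{proof}

In the example~\ref{example} the first word is $4,7\,|\,2,3,5,8,10\,|\,1,9\,|\,6$. Its tableau has rows $(1,3,5,6,9)$, $(2,7,8)$, $(4,10)$, and $\theta=(5,2,1)$, as in~\cite{T}.

\section{Affine Hecke algebra and mirabolic bimodule}

\subsection{}\label{hecke}
Let $W$ be the group of permutations of $\BZ$ with $w(i+N)=w(i)+N$. It is generated by the simple reflections $s_i$, $i\in\BZ/N$, and by $\tau\colon i\mapsto i+1$. (There are no $s_i$ if $N=1$.) Let $\CH$ be its Hecke algebra over $\BZ[\bv,\bv^{-1}]$, with $(T_s+1)(T_s-\bv^2)=0$ and $H_w=\bv^{-\ell(w)}T_w$. Let $C_w$ be the KL basis, normalized by $C_s=H_s+\bv^{-1}$. We grade $\CH$ by $\deg\tau=1$ and $\deg T_s=0$. Bimodules are regarded as $\CH\otimes\CH$-modules by means of $T_w\mapsto T_{w^{-1}}$. The first factor gives the left action.

Let $\CH_f$ be the Hecke algebra of $\mathfrak S_N=\langle s_1,\dots,s_{N-1}\rangle$. The \emph{antispherical module} $\CM$ is induced from the character $T_s\mapsto-1$ of $\CH_f$. Let $m_\circ$ be its generator. For $p\in\CP_N$ define $w_p\in W$ by $w_p(N+1-j)=p_j$. These are the shortest elements of the cosets $w\mathfrak S_N$, also called affine Grassmannian permutations. For $p\in\CP_n$ put
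$$\ell(p)=\sum_{j<k}\Bigl\lfloor\frac{p_j-p_k}N\Bigr\rfloor,\qquad\deg p=\frac1N\sum_jp_j-\frac{N+1}2.$$
For $n=N$ these are the length and the degree of $w_p$.

The module $\CM$ is graded and has a bar involution fixing $m_\circ$. It has the standard basis $m_p=H_{w_p}m_\circ$ and the KL basis $\um_p=C_{w_p}m_\circ$. The latter is bar invariant and lies in $m_p+\sum_P\bv^{-1}\BZ[\bv^{-1}]m_P$. All other $C_w$ kill $m_\circ$; see~\cite[\S3]{So}.

Let $\CZ$ be the center of $\CH$. We will need the following fact.

\begin{lem}\label{center}
An element of $\CM\otimes\CM$ killed by $C_{s_i}\otimes1$ and $1\otimes C_{s_i}$ for $1\le i<N$ lies in $(\CZ\otimes\CZ)(m_\circ\otimes m_\circ)$.
\end{lem}

\begin{proof}
We use Bernstein's presentation~\cite[\S3]{L3}. The module $\CM$ is freely generated by $m_\circ$ over the Laurent polynomials in $X_1,\dots,X_N$, and $\CZ$ consists of the symmetric ones. For a simple root $\alpha$ with reflection $s$, the Bernstein relation gives
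$$(T_s+1)fm_\circ=(f-sf)\,\frac{\bv^2-X^{-\alpha}}{1-X^{-\alpha}}\,m_\circ.$$
This vanishes only if $f=sf$. Apply it in both sets of variables.
\end{proof}

\subsection{Explicit formulas for the action}
Now let $\sk$ be finite and $\bv=|\sk|^{1/2}$. The algebra $\CH$ acts on functions of a norm on $K^N$. The operator $T_{s_i}$ sums over the norms $\rho'\ne\rho$ such that $\{\rho'\le j\}=\{\rho\le j\}$ for $j\not\equiv i$. The element $\tau$ acts by $(\tau f)(\rho)=f(\rho-1)$.

For $b\in\CC_n$ put
$$\ell(b)=\inv(b)+\frac1N\sum_{(x,y)\in b}x-\frac{N+1}2.$$
Let $H_b$ be $\bv^{-\ell(b)}$ times the characteristic function of the triples of type $b$. Let $D_b$ be $\bv^{-\ell(b)}$ times that of the triples with relative position $\tilde b$ and $v\in S_b$. Thus
\begin{equation}\label{DH}
D_b=\sum_{\tilde c=\tilde b,\ S_c\subset S_b}\bv^{-\dim S_b/S_c}H_c.
\end{equation}

Let $n=N$. The two copies of $\CH$ act through the two norms. We multiply the action of $\tau\otimes1$ by $\bv^{-1}$, so that $(\tau^i\otimes\tau^j)D_b=D_{b+(i,j)}$. Write $D_\circ$ for $D_b$ with $b=\{(i,i):1\le i\le N\}$. It is the characteristic function of the conditions $\rho_1=\rho_2$ and $\rho_1(v)\le N$.

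\begin{lem}\label{action}
Let $s=s_i$ act on first coordinates. Let $z\in b$ have first coordinate $j\equiv i$, and let $z'\in\tilde b$ have first coordinate $j+1$.

a) If $z<z'$, then $(H_s\otimes1)D_b=D_{sb}$.

b) If $z\not<z'$ and $z'$ is blue, then $sb\in\CC_N$, $\inv(sb)=\inv(b)-1$, and $D_b=(H_s\otimes1)D_{sb}$.

c) If $z\not<z'$ and $z'$ is red, then $(H_s\otimes1)D_b$ is a finite combination of the $D_c$ with $\tilde c\in\{\tilde b,s\tilde b\}$. The coefficients are Laurent polynomials in $\bv$ independent of $\sk$.

The same holds for second coordinates and $1\otimes H_s$. If $\inv(b)>0$, then case b) occurs for some $s$ on one of the two sides.
\end{lem}

\begin{proof}
Fix $\rho_2$ and a projective line of norms that differ only in the lattices of index $\equiv i$. There is a basis adapted to $\rho_2$, containing vectors $f,f'$ with $\rho_2(f)>\rho_2(f')$, in which the line looks as follows. For $a\in\sk$ it contains a norm $\rho^a$ taking the values $j,j+1$ on $f+af',f'$. Its remaining point $\rho^\infty$ takes the values $j+1,j$ on these vectors. The basis with $f$ replaced by $f+af'$ is adapted to $\rho^a$, $\rho^\infty$ and $\rho_2$.

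In case a), $\tilde b$ is the relative position of $\rho^\infty$, and the formula follows. In case b), the only new order relations in $s\tilde b$ are $sz'+k\omega<sz+k\omega$. The blue points still form an ideal, so $sb$ is a configuration. It falls under a).

In case c) we have $z'-\omega<z$, so $z'-\omega\in b$. Every point below $z'$ is below $z$, and every point above $z$ is above $z'$. So we get three order ideals, both of $\tilde b$ and of $s\tilde b$, from the blue set: by adding $z'$, by replacing $z$ with $z'$, and by removing $z$. Let $S^+,S^0,S^-$ be their lattices. At each point of the line, $((T_s+1)\otimes1)\bv^{\ell(b)}D_b$ is the following function of $v$:
$$\sum_{a\in\sk}\mathbf 1_{S^-+\sk(f+af')}=\mathbf 1_{S^+}-\mathbf 1_{S^0}+\bv^2\mathbf 1_{S^-}.$$
This proves c).

Say that the points of $b+k\omega$ have level $k$. Suppose b) never occurs for first coordinates. Then the level weakly increases with the first coordinate, and within a level the two coordinates increase together. If b) never occurs for second coordinates either, then the level also weakly increases with the second coordinate. So the two coordinates order $\tilde b$ in the same way, and $\inv(b)=0$.
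\end{proof}

Since the formulas do not depend on $\sk$, they define an $\CH\otimes\CH$-module $\CR$, free over $\BZ[\bv,\bv^{-1}]$ with basis $\{D_b:b\in\CC_N\}$. This is the \emph{affine mirabolic bimodule}. Under the operators $T_s$ it is generated by the elements $(\tau^i\otimes\tau^j)D_\circ$, which are the $D_b$ with $\inv(b)=0$. In particular $\CR=(\CH\otimes\CH)D_\circ$.

\subsection{Duality and the Kazhdan-Lusztig basis}
By~\eqref{DH}, $\CR$ lies in the completed bimodule of~\cite[2.7]{FGT}. (Their $\bv$ is our $-\bv$. A shift of $\ell$ by a constant on each connected component does not change the matrices of the $T_s$.) We use two facts from~\cite[2.9]{FGT}.
\begin{itemize}
\item Verdier duality induces a bar involution of the completed bimodule. It is compatible with the bar involution of $\CH$ for both actions of the $T_s$, and it fixes the $D_b$ with $\inv(b)=0$.
\item The class $C_b$ of the intersection cohomology sheaf of the orbit $b$ is the unique bar invariant element of $H_b+\sum_{c<b}\bv^{-1}\BZ[\bv^{-1}]H_c$, where $<$ is the closure order.
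\end{itemize}
The involution therefore preserves $\CR$. On $\CR$ it commutes with both actions of $\tau$, since $\tau$ permutes the $T_s$ and the generators.

By Lemma~\ref{action} and induction, $\overline{D_b}-D_b$ is a finite combination of the $D_c$ with $\inv(c)<\inv(b)$. The usual argument~\cite[24.2.1]{L4} gives a bar invariant element of $\CR$ in
$$D_b+\sum_{\inv(c)<\inv(b)}\bv^{-1}\BZ[\bv^{-1}]D_c.$$
Its difference with $C_b$ is bar invariant, and by~\eqref{DH} all its coefficients in the basis $H_c$ lie in $\bv^{-1}\BZ[\bv^{-1}]$. Verdier duality is unitriangular in this basis, so the difference is zero. Thus the $C_b$ form a basis of $\CR$.

\subsection{The Whittaker transform}
Let $e_1,\dots,e_n$ be the standard basis of $K^n$, and let $U\subset\GL_n(K)$ be the upper unitriangular group. We give $U$ the product Haar measure for which $tO\subset K$ has volume $1$. Let $\psi_0$ be a nontrivial additive character of $\sk$, applied to the constant term of an element of $K$. Put $\psi(u)=\psi_0(\sum u_{k,k+1})$.

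Let $\rho_p$ be the norm with $\rho_p(e_k)=p_k$. As $p$ runs over all sequences with distinct residues, the $\rho_p$ represent the $U$-orbits of norms. The character $\psi$ is trivial on the stabilizer of $\rho_p$ iff $p\in\CP_n$. In that case the stabilizer has volume $\bv^{-2\ell(p)}$.

Let $f$ be an invariant function of triples, supported on finitely many relative positions. For $p,q\in\CP_n$ put
$$\langle f\rangle_{p,q}=\bv^{\ell(p)+\ell(q)+\deg p}\int_Uf(\rho_p,u\rho_q,e_1)\,\psi(u)\,du.$$
The integrand has compact support.

\begin{prop}\label{limit}
The numbers $\langle H_b\rangle_{p,q}$ and $\langle D_b\rangle_{p,q}$ are given by elements of $\BZ[\bv^{-1}]$ independent of $\sk$. Their constant terms are $1$ if $\RSK(b)=(p,q)$, and $0$ otherwise.
\end{prop}

\begin{proof}
We use induction on $n$. We have $\langle H_b\rangle_{p,q}=0$ unless $\tp(b)=(p_1,q_1)$. Only finitely many terms of~\eqref{DH} have a given top, so the claim for the $H_b$ implies the claim for the $D_b$. For $n=1$ it is clear.

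Let $n>1$ and $\tp(b)=(p_1,q_1)$. We may assume that the coordinates of $b$ have the same residues as $p$ and $q$. Since $\det u=1$, we may also assume that
\begin{equation}\label{det}
\sum_{(x,y)\in b}(x-y)=\sum_j(p_j-q_j).
\end{equation}
Otherwise the integral vanishes and $\RSK(b)\ne(p,q)$.

Let $p',q'$ be obtained from $p,q$ by deleting the first terms, and let $V'=\langle e_2,\dots,e_n\rangle$. Write $u=u_\varphi u'$, where $u'$ is unitriangular on $V'$ and $u_\varphi\xi=\xi+\varphi(\xi)e_1$ for $\xi\in V'$. Then $\psi(u)=\psi_0(\varphi(e_2))\psi(u')$. The pair $(\rho_p,u\rho_q)$ has the form~\eqref{ext}, with $\rho'_1=\rho_{p'}$ and $\rho_2'=u'\rho_{q'}$. Put
$$\delta=\frac1N\Bigl(\sum_{b'}x-\sum_{k\ge2}p_k\Bigr)=\frac1N\Bigl(\sum_{b'}y-\sum_{k\ge2}q_k\Bigr).$$
We have $\dim F/S_b=\sum_b\lfloor(p_1-x)/N\rfloor$ and $\dim E_2/S_{b'}=\sum_{b'}\lfloor(q_1-y)/N\rfloor$. After matching terms with equal residues, Lemma~\ref{linear}\,b) becomes
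\begin{equation}\label{length}
\ell(b)-\deg p-\ell(p)+\ell(p')=\inv(b')+\ell(q)-\ell(q')-\delta.
\end{equation}

Consider the finitely many $c\in\CC_n$ with $\tp(c)=\tp(b)$, $\widetilde{c'}=\widetilde{b'}$ and $S_{c'}\supset S_{b'}$. By~\eqref{length} they satisfy $\ell(c)=\ell(b)-\dim S_{c'}/S_{b'}$. Hence
$$G_b=\sum_c\bv^{-\dim S_{c'}/S_{b'}}H_c$$
is $\bv^{-\ell(b)}$ times the characteristic function of the union of their orbits.

By Lemma~\ref{linear}\,a), the triple $(\rho_p,u\rho_q,e_1)$ lies in this union iff $\rho_1',\rho_2'$ have relative position $\widetilde{b'}$ and $\varphi\in S_{b'}^\perp$. The lattice $S_{b'}^\perp$ has volume $\bv^{-2\delta}$. The integral of $\psi_0(\varphi(e_2))$ over it equals this volume if $e_2\in S_{b'}$, and is zero otherwise. So
$$\int G_b(\rho_p,u\rho_q,e_1)\psi(u)\,du=\bv^{\ell(b')-\ell(b)-2\delta}\int D_{b'}(\rho_{p'},u'\rho_{q'},e_2)\psi(u')\,du'.$$
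Using~\eqref{length} and $\inv(b')=\ell(b')-\deg p'-\delta$, we obtain
$$\langle G_b\rangle_{p,q}=\langle D_{b'}\rangle_{p',q'}.$$
By induction the claim holds for the $G_b$. It then holds for the $H_b$, because $H_b$ is $G_b$ plus a finite combination of the $G_c$ with coefficients in $\bv^{-1}\BZ[\bv^{-1}]$.
\end{proof}

Now let $n=N$. Grade $\CM\otimes\CM$ by total degree. For a graded module $Q$, let $\widehat Q$ be the module of series $\sum_{d\le d_0}\zeta_d$ with $\zeta_d\in Q$ of degree $d$. The \emph{leading term} of a nonzero series is its nonzero component of highest degree. For $f\in\CR$ put
$$\CW(f)=\sum_{p,q}\langle f\rangle_{p,q}\,m_p\otimes m_q.$$
In the nonzero terms $p_1$ and $q_1$ are bounded above, so this lies in $\widehat{\CM\otimes\CM}$.

\begin{lem}\label{hom}
The map $\CW$ is an injective homomorphism of $\CH\otimes\CH$-modules.
\end{lem}

\begin{proof}
For $p\in\CP_N$ let $\phi_p$ be the function on norms that equals $\psi(u)$ at $u\rho_p$ and vanishes off $U\rho_p$. We check that $m_p\mapsto\bv^{-\ell(p)}\phi_p$ commutes with $\CH$. For $\tau$ this is clear.

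Let $s=s_i$, and let $p$ be any sequence with distinct residues in which $p_j\equiv i$ and $p_k\equiv i+1$ for some $j<k$. The projective line through $\rho_p$ consists of $\rho_p$ and the norms $u_a\rho_{sp}$, $a\in\sk$. Here $u_a=1+at^mE_{jk}$, where $E_{jk}$ is a matrix unit and $m=(p_j+1-p_k)/N$.

If $p\in\CP_N$, then $sp\in\CP_N$, $\ell(sp)=\ell(p)+1$ and $\psi(u_a)=1$. So $T_s\phi_p=\phi_{sp}$. If $p\notin\CP_N$ but $sp\in\CP_N$, then $k=j+1$ and $m=0$. So $T_s\phi_{sp}=-\phi_{sp}$. With the quadratic relation, these are the formulas for the action on $\CM$. They also hold with $\psi^{-1}$ in place of $\psi$.

The function $\int f(\rho_1,u\rho_2,e_1)\psi(u)\,du$ of $(\rho_1,\rho_2)$ transforms under $U\times U$ by $\psi\otimes\psi^{-1}$, and its formation commutes with the Hecke operators. The series $\CW(f)$ is its expansion in the above bases, twisted by $\bv^{\deg p}$. The twist accounts for our normalization of $\tau\otimes1$.

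For injectivity, scale a nonzero $f\in\CR$ by a power of $\bv$ so that its coefficients in the basis $D_b$ lie in $\BZ[\bv^{-1}]$ and some constant term is nonzero. By Proposition~\ref{limit} and Theorem~\ref{bij}, $\CW(f)$ is nonzero modulo $\bv^{-1}$.
\end{proof}

\subsection{The transform and duality}

\begin{prop}\label{gamma}
There is a series $\gamma=1+\sum_{d<0}\gamma_d$, with $\gamma_d\in\CZ\otimes\CZ$ of degree $d$, such that $\CW(\bar f)=\gamma\,\overline{\CW(f)}$ for all $f\in\CR$.
\end{prop}

\begin{proof}
The element $D_\circ$ is bar invariant and generates $\CR$. So it suffices to find $\gamma$ with $\Pi=\gamma\overline\Pi$, where
$$\Pi=\CW(D_\circ)=\sum_{p_1\le N}\bv^{\deg p}\,m_p\otimes m_p.$$
Let $\CP^{(k)}$ be the set of $p\in\CP_N$ with $p_1\le N$ and $p_j=N+1-j$ for $j\le k$. Let $\Pi_k$ be the part of the sum taken over $\CP^{(k)}$. Then $\Pi_0=\Pi$ and $\Pi_N=m_\circ\otimes m_\circ$.

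For $0\le k<N$ let $\sigma_k\in W$ fix $N-k+1,\dots,N$, send $j$ to $j-1$ for $2\le j\le N-k$, and send $1$ to $-k$. It moves each integer that is not fixed to the preceding such integer. So it maps $\CP^{(k)}$ bijectively onto $\CP^{(k)}\setminus\CP^{(k+1)}$, and it lowers the degree by one.

We have $\ell(\sigma_k)=k$. For $p\in\CP^{(k)}$ we also have $\ell(\sigma_kp)=\ell(p)+k$. Indeed, the only summands of $\ell(p)$ that change are those pairing one of the first $k$ terms with the term congruent to $1$, and each of them grows by one. Therefore $H_{\sigma_k}m_p=m_{\sigma_kp}$, and
$$(1-\bv^{-1}H_{\sigma_k}\otimes H_{\sigma_k})\,\Pi_k=\Pi_{k+1}.$$
The product of these $N$ factors is an element $\Phi\in\CH\otimes\CH$ with leading term $1$ such that $\Phi\Pi=m_\circ\otimes m_\circ$.

Since $\CW$ is injective, $\Phi D_\circ$ is killed by $C_{s_i}\otimes1$ and $1\otimes C_{s_i}$ for $1\le i<N$. Applying the bar involution of $\CR$, we get the same for $\overline\Phi D_\circ$, and hence for $\overline\Phi\Pi$. Lemma~\ref{center}, applied in each degree, gives $\overline\Phi\Pi=\gamma(m_\circ\otimes m_\circ)$ for a central series $\gamma$. Its leading term is $1$, since that of $\Pi$ is $m_\circ\otimes m_\circ$. Thus
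$$\overline\Phi\,\Pi=\gamma\,\overline{\Phi\Pi}=\overline\Phi\,\gamma\,\overline\Pi.$$
The operator $\overline\Phi$ has leading term $1$, so it is injective. Hence $\Pi=\gamma\overline\Pi$.
\end{proof}

\subsection{The structure of the bimodule}
A submodule of $\CM$, $\CM\otimes\CM$ or $\CR$ is \emph{based} if it is spanned by a subset of the KL basis. For $P,p\in\CP_N$ write $P\preceq p$ if $\um_P$ lies in every based submodule containing $\um_p$. For $b\in\CC_N$ put
$$\um_b=\um_{p(b)}\otimes\um_{q(b)},\qquad\deg b=\deg p(b)+\deg q(b).$$
By Theorem~\ref{bij}, the $\um_b$ are exactly the KL basis of $\CM\otimes\CM$.

\begin{thm}\label{structure}
For every $b\in\CC_N$ we have
$$\CW(C_b)=\um_b+\sum_ca_{cb}\,\um_c,\qquad a_{cb}\in\bv^{-1}\BZ[\bv^{-1}],$$
where the sum is over the $c$ with $\deg c<\deg b$, $p(c)\preceq p(b)$ and $q(c)\preceq q(b)$.
\end{thm}

\begin{proof}
Put $\zeta=\CW(C_b)$. By Proposition~\ref{limit}, its coefficients in the KL basis lie in $\BZ[\bv^{-1}]$, and $\zeta\equiv\um_b$ modulo $\bv^{-1}$. By Proposition~\ref{gamma}, $\zeta=\gamma\bar\zeta$. So the leading term of $\zeta$ is bar invariant. It therefore has integer coefficients, and must be $\um_b$.

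Let $Q$ be the span of the $\um_c$ with $p(c)\preceq p(b)$ and $q(c)\preceq q(b)$. It is graded, and it is stable under the bar involution and under $\CZ\otimes\CZ$. So the image of $\zeta$ modulo $\widehat Q$ satisfies the same equation. All coefficients of this image lie in $\bv^{-1}\BZ[\bv^{-1}]$, so it cannot have a bar invariant leading term. Hence it is zero.
\end{proof}

It follows that the leading term of $\CW(\sum a_cC_c)$ is the leading term of $\sum a_c\um_c$. Consequently, if $h\in\CH\otimes\CH$ is homogeneous and $h\um_b=\sum h_{cb}\um_c$, then
\begin{equation}\label{graded}
hC_b=\sum_ch_{cb}C_c+\bigl(\text{a combination of the $C_c$ with }\deg c<\deg b+\deg h\bigr).
\end{equation}
In other words, $\CR$ has a filtration whose associated graded bimodule is $\CM\otimes\CM$, and $\RSK$ matches the two KL bases.

\section{Bimodule KL cells}

\subsection{}
We recall three results on the cells of $W$. They pass from the nonextended affine Weyl group to $W$ because $C_{\tau w}=\tau C_w$.

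\begin{enumerate}
\item Let $\sigma(w)$ be the partition whose $i$-th partial sum is the largest size of a set of integers, distinct modulo $N$, that is a union of $i$ subsets on which $w$ decreases. Then $w'\le_{LR}w$ iff $\sigma(w')\ge\sigma(w)$ in the dominance order~\cite{Sh1,L1,Sh2}.
\item Each two-sided cell meets $\{w_p:p\in\CP_N\}$ in exactly one left cell, called canonical~\cite{LX}.
\item The bimodule of a two-sided cell is $J[\bv,\bv^{-1}]$, where $J$ is the asymptotic ring of the cell and the KL basis is the standard $\BZ$-basis of $J$. The left (resp.\ right) action of an element of $\CH$ is left (resp.\ right) multiplication by an element of $J[\bv,\bv^{-1}]$; see~\cite[\S2]{L2} and~\cite[Chapter~18]{L6}.
\end{enumerate}

The decreasing subsequences of $w_p$ correspond to the chains of the poset in~\ref{algorithm}. So $\sigma(w_p)$ is the transpose of $\nu(p)$.

\begin{lem}\label{order}
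We have $P\preceq p$ iff $\nu(P)\le\nu(p)$ in the dominance order.
\end{lem}

\begin{proof}
The kernel of $\CH\to\CM$ is spanned by KL basis elements, so $P\preceq p$ iff $w_P\le_Lw_p$. Thus (1) gives the ``only if'' part. By (2), sequences of the same shape are equivalent.

Let $\mu$ be obtained from $\nu$ by replacing two parts $k,l$ with $k-1,l+1$, where $k\ge l+2$ and $l\ge0$. It remains to find one pair $P\preceq p$ with shapes $\mu,\nu$.

Choose decreasing real numbers $r_j$ with nonintegral differences, in clusters far from each other. One cluster has $k-1$ points near $1.2$, one point near $0.6$ and $l$ points near $0$. For every other part of $\nu$ take a cluster of that size with small diameter. Put $p_j=N\lfloor r_j\rfloor+i_j$, where $i_j\in[1,N]$ is the rank of the fractional part of $r_j$ in increasing order. Then $\lfloor(p_j-p_{j'})/N\rfloor=\lfloor r_j-r_{j'}\rfloor$, and $p$ has shape $\nu$.

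Let $P$ be obtained by adding a large multiple of $N$ to all $p_j$ with $r_j>1$. Then $P$ has shape $\mu$. Every inversion of $w_p$ is an inversion of $w_P$. So $w_P=xw_p$ with $\ell(w_P)=\ell(x)+\ell(w_p)$, and $w_P\le_Lw_p$.
\end{proof}

Let $\CM_{\le\nu}$ be the submodule spanned by the $\um_p$ with $\nu(p)\le\nu$. Let $\CM_\nu$ be its quotient with basis $\{\um_p:\nu(p)=\nu\}$. This is the module of a canonical left cell.

\begin{lem}\label{coeff}
An element of $\CZ$ acts on $\CM_\nu$ as a finite sum $\sum\bv^kz_k$, where each $z_k$ has an integer matrix in the KL basis and commutes with $\CH$.
\end{lem}

\begin{proof}
On the bimodule of the two-sided cell, the left and right actions of a central element coincide. By (3), it acts as right multiplication by some $\sum\bv^kj_k$ with $j_k\in J$. Right multiplication by $j_k$ has an integer matrix and commutes with the left action of $\CH$. It preserves every based left submodule, since $\sum\bv^kj_k$ does. So it acts on the subquotient $\CM_\nu$.
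\end{proof}

\subsection{}
For $b,c\in\CC_N$ write $c\le_{LR}b$ if $C_c$ lies in every based subbimodule of $\CR$ containing $C_b$. The equivalence classes of this preorder are the \emph{bimodule KL cells}. Using based left or right submodules instead, we get the \emph{left} and \emph{right} cells.

\begin{thm}\label{cells}
a) The left cells are the fibers of $b\mapsto(\nu(p(b)),q(b))$. The right cells are the fibers of $b\mapsto(p(b),\nu(q(b)))$.

b) We have $c\le_{LR}b$ iff $\nu(p(c))\le\nu(p(b))$ and $\nu(q(c))\le\nu(q(b))$. In particular, the bimodule KL cells coincide with the two-sided microlocal cells, and they are numbered by all pairs $(\nu,\nu')$ of partitions of $N$.

c) Let $\CR_{\nu,\nu'}$ be the subquotient of $\CR$ attached to the cell $(\nu,\nu')$. Then $C_b\mapsto\um_b$ is an isomorphism of bimodules $\CR_{\nu,\nu'}\cong\CM_\nu\otimes\CM_{\nu'}$.
\end{thm}

\begin{proof}
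a) Let $h\in\CH$ be homogeneous, and apply~\eqref{graded} to $h\otimes1$. By~\eqref{det} and Lemma~\ref{action}, every $C_c$ that occurs satisfies
$$\deg p(c)-\deg q(c)=\deg p(b)-\deg q(b)+\deg h.$$
So the terms of lower degree have $\deg q(c)<\deg q(b)$. The main terms have $q(c)=q(b)$, and their coefficients are those of $h\um_{p(b)}$.

Thus $\deg q$ never increases along a chain in the left preorder, and a closed chain uses only main terms. So $b$ and $c$ lie in the same left cell iff $q(b)=q(c)$ and $p(b)\preceq p(c)\preceq p(b)$. Now apply Lemma~\ref{order}. Right cells are treated in the same way.

b) The ``if'' part follows from Lemma~\ref{order} and the main terms of~\eqref{graded}.

For the converse put $Q=\CM_{\le\nu}\otimes\CM_{\le\nu'}$. By Theorem~\ref{structure}, the subbimodule $\CW^{-1}(\widehat Q)$ contains every $C_c$ with $\um_c\in Q$. It contains no nonzero combination of the other $C_c$, as the leading term of the transform shows. So it is a based subbimodule, spanned by the $C_c$ with $\nu(p(c))\le\nu$ and $\nu(q(c))\le\nu'$.

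The last assertion follows from Theorems~\ref{bij} and~\ref{conormal}.

c) By Theorem~\ref{structure}, $\CW$ induces a homomorphism from $\CR_{\nu,\nu'}$ to the completion of $\CM_\nu\otimes\CM_{\nu'}$. Let $B$ be the ring of bimodule endomorphisms of $\CM_\nu\otimes\CM_{\nu'}$ that have integer matrices in the KL basis. By Lemma~\ref{coeff}, each $\gamma_d$ acts as an element of $B[\bv,\bv^{-1}]$ of degree $d$.

Put $\eta_0=1$. For $d<0$ define $\eta_d$ recursively as the part of
$$\sum_{d\le e<0}\gamma_e\,\overline{\eta_{d-e}}\in B[\bv,\bv^{-1}]$$
that contains the negative powers of $\bv$. Here the bar fixes $B$. The series $\eta=\sum\eta_d$ is a bimodule automorphism of the completion.

Write the image of $C_b$ as $\sum_{d\le0}\zeta_d$, where $\zeta_d$ has degree $\deg b+d$. Then $\zeta_0=\um_b$. For $d<0$ the coefficients of $\zeta_d$ contain only negative powers of $\bv$, and Proposition~\ref{gamma} gives
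$$\zeta_d-\overline{\zeta_d}=\sum_{d\le e<0}\gamma_e\,\overline{\zeta_{d-e}}.$$
By induction $\zeta_d=\eta_d\um_b$. So the homomorphism $\eta^{-1}\CW$ sends $C_b$ to $\um_b$ for every $b$ in the cell.
\end{proof}

\subsection{Asymptotic bimodule}
Let $J_\nu$ be the asymptotic ring of the two-sided cell of $W$ that contains the $w_p$ of shape $\nu$, and let $a_\nu$ be the value of Lusztig's $a$-function on this cell. Following~\cite[5.10]{T}, take the free abelian group $J_{\nu,\nu'}$ with basis $t_b$, for $b$ in the cell $(\nu,\nu')$. Let a basis element $t_w\in J_\nu$ act on it by the coefficient of $\bv^{a_\nu}$ in the matrix of $C_w\otimes1$ on $\CR_{\nu,\nu'}$. Let $J_{\nu'}$ act in the same way through the second factor.

Put $n_\nu=N!/\prod\nu_i!$ and $G_\nu=\prod_i\GL_{m_i}(\mathbb C)$, where $m_i$ is the multiplicity of $i$ in $\nu$. Xi~\cite{X} proved that $J_\nu$ is the ring of $n_\nu\times n_\nu$ matrices over the representation ring of $G_\nu$. Its basis consists of the matrices with a single nonzero entry, which is an irreducible representation. A left cell is a column. So Theorem~\ref{cells}\,c) gives the following affine counterpart of~\cite[Conjecture~3]{T}, valid for all cells and not only the diagonal ones.

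\begin{cor}\label{asymp}
The based $J_\nu\otimes J_{\nu'}$-module $J_{\nu,\nu'}$ is the tensor product of the two column modules. That is, it consists of the $n_\nu\times n_{\nu'}$ matrices over the representation ring of $G_\nu\times G_{\nu'}$. The $t_b$ are the matrices with a single nonzero entry, which is an irreducible representation.\qed
\end{cor}

\subsection{The finite bimodule}

\begin{cor}\label{fincells}
Every bimodule KL cell of the finite mirabolic bimodule of~\cite{T} affords an irreducible bimodule over $\mathbb Q(\bv)$. By~\cite[1.3]{T}, this is equivalent to~\cite[Conjecture~1]{T}.
\end{cor}

\begin{proof}
Pull functions back along $L\to L/tL$, in the notation of Proposition~\ref{finite}, and multiply them by $\bv^N$. This identifies the finite bimodule with the $\CH_f\otimes\CH_f$-submodule of $\CR$ spanned by the $D_{b(w,\beta)}$. The two bar involutions agree, since both fix the generators with $w=1$. So the KL bases agree.

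The algebra $\CH_f$ has degree zero. By~\eqref{graded}, each cell of $\CR$ with respect to $\CH_f\otimes\CH_f$ therefore affords the tensor product of two cell modules of $\CM$ with respect to $\CH_f$. These are cell modules of $\CH$ with respect to the left action of $\CH_f$.

The left $\CH_f$-module $\CH$ is filtered by the cosets $\mathfrak S_Nw$, and each subquotient is $\CH_f$ with its KL basis~\cite[9.10]{L6}. So each of the two factors is a left cell module of $\mathfrak S_N$. Such modules are absolutely irreducible~\cite[Theorem~1.4]{KL}.
\end{proof}

A related general result in finite type $A$ is the theorem of V.~M.~Nguyen~\cite{Ng} that every admissible $W$-graph cell is isomorphic to a KL left cell.

\end{document}
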